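# A proof without gluing of the Bao–Li–Li theorem on exterior Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bao, Li and Li on the exterior Dirichlet problem for $\sigma_k(\lambda(D^2u))=1$. Earlier proofs construct one subsolution near the boundary and another near infinity, and then match the two. We show that the translates and dilates of one explicit function, the Aubin–Talenti bubble of the linearized operator, serve both purposes. The proof gives the optimal decay $|x|^{2-n}$ and allows every admissible asymptotic Hessian.

## 1. Introduction

Let $n\ge3$ and $2\le k\le n$. For a symmetric $n\times n$ matrix $M$, let $\sigma_k(M)$ be the $k$-th elementary symmetric function of its eigenvalues, and put
$$\Gamma=\{M:\sigma_1(M)>0,\dots,\sigma_k(M)>0\}.$$

Let $D\subset\mathbb R^n$ be a smooth, bounded, strictly convex open set, and let $\Omega=\mathbb R^n\setminus\overline D$. As in [BLL, proof of Lemma 3.1], strict convexity means that the principal curvatures of $\partial D$ are positive. By compactness there is then $\delta>0$ such that the outer unit normal $\nu_\xi$ of $D$ satisfies
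$$\nu_\xi\cdot(x-\xi)\le-\delta|x-\xi|^2\qquad(x,\xi\in\partial D).\tag{1}$$

**Theorem.** *Let $\varphi\in C^2(\partial D)$, $b\in\mathbb R^n$, and $A\in\Gamma$ with $\sigma_k(A)=1$. Put $Q(x)=\frac12x^TAx+b\cdot x$. There is a constant $c_*$, depending only on $n,k,A,b,D$ and $\|\varphi\|_{C^2(\partial D)}$, such that for every $c>c_*$ the problem*
$$\sigma_k(D^2u)=1\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial D$$
*has a viscosity solution $u\in C(\overline\Omega)$ with*
$$u=Q+c+O(|x|^{2-n})\qquad\text{as }|x|\to\infty.\tag{2}$$
*It is the only viscosity solution with $u-Q\to c$ at infinity.*

Theorem 1.1 of [BLL] assumes that $A$ is positive definite, and has the error term $O(|x|^{-\theta(n-2)})$ for some $\theta\in[\frac{k-2}{n-2},1]$. The statement above contains it, with $\theta=1$.

### Previous results and proofs

Caffarelli and Li [CL] proved the case $k=n$. Dai and Bao [DB] proved the case in which $A$ is a multiple of the identity.

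Bao, Li and Li [BLL] treated all positive definite $A$. They compute $\sigma_k$ on functions of $x^TAx$, solve a nonlinear ODE, and check admissibility with Newton's inequalities. They then glue the resulting subsolution to an envelope of paraboloids. This method was extended to other equations in [LiLi, JLL, LW]. Li and Xiao [LX] obtained smooth solutions outside star-shaped, strictly $(k-1)$-convex domains.

Bao and Jiang [BJ] allowed all admissible $A$. Their idea is to replace $x^TAx$ by $\rho^2=x^TB^{-1}x$, where $B$ is the coefficient matrix of the operator linearized at $A$. (I rely here on their abstract and on the accounts in [LB, LL2].) Liao and Bao [LB] used this metric to obtain classical solutions of Hessian quotient equations for smoother data, with the decay (2).

The simplest earlier construction I know is that of Lei and Li [LL2, §§2–3], which draws on [BJ] and is written for the special Lagrangian equation. Near $D$ it uses paraboloids with Hessian $A+\varepsilon B^{-1}$. Far away it uses $Q+c-\alpha\rho^{2-n}+\beta\rho^{-n}$. The two are glued across an annulus $R\le\rho\le2R$. This requires growth estimates for the envelope of the paraboloids, two interface inequalities, and a compatible choice of $\varepsilon,\alpha,\beta,R$ as functions of $c$.

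### What is new

The contribution of this paper is the proof. For each $\xi\in\partial D$ we write down one smooth subsolution on all of $\mathbb R^n$,
$$w_\xi(x)=Q(x)+c-\varepsilon R^2\Big(1+\frac{(x-a)^TB^{-1}(x-a)}{R^2}\Big)^{-\frac{n-2}2}.$$
It satisfies (2) for every centre $a$ and every scale $R$. These parameters are therefore free to make it touch $\varphi$ from below at $\xi$.

This removes the separate boundary barriers and the whole matching step. No ODE and no computation with symmetric functions is needed, and $\varepsilon$ is fixed independently of $D$, $\varphi$ and $c$.

Several ingredients are borrowed:

- The linearized metric is from [BJ].
- Absorbing the Taylor remainder into a positive linear term appears in [LB, LL1, LL2], and [LL1] also dilates a far-field profile.
- Tilting a barrier in the normal direction is the classical device used in [CL, BLL].
- Upper barriers from linear equations appear in [BLL, LB].
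- The profile is the Sobolev extremal of Aubin and Talenti.

Section 2 recalls the standard framework and Section 3 proves the theorem. The appendices prove the general viscosity facts that are usually quoted. Thus we assume only the basic properties of $\Gamma$ and classical potential theory.

## 2. The standard framework

We use the following facts [G, CNS]. The set $\Gamma$ is an open convex cone containing the positive definite matrices, and $\sigma_k=0$ on $\partial\Gamma$. The function $f=\sigma_k^{1/k}$ is smooth and concave on $\Gamma$, and its gradient $\nabla f(M)$ is a positive definite matrix. Put
$$\Theta=\{M\in\Gamma:f(M)\ge1\},\qquad\Theta^\circ=\{M\in\Gamma:f(M)>1\}.$$
Then $\Theta$ is closed and convex, and $\Theta^\circ$ is open. Moreover $\Theta+P\subset\Theta$ for $P\ge0$, and $\Theta+P\subset\Theta^\circ$ for $P>0$.

A real-valued upper semicontinuous function $v$ is a *subsolution* if $D^2\phi(x_0)\in\Theta$ whenever $\phi\in C^2$ and $v-\phi$ has a local maximum at $x_0$. A real-valued lower semicontinuous function $w$ is a *supersolution* if $D^2\phi(x_0)\notin\Theta^\circ$ whenever $w-\phi$ has a local minimum at $x_0$. A *solution* is both.

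This is the usual viscosity definition. Appendix B checks that the theorem also holds with the literal wording of [BLL]. Clearly $C^2$ functions with Hessian in $\Theta$ are subsolutions, and so are finite maxima of subsolutions.

In the following two standard statements, functions are defined and semicontinuous on $\overline\Omega$, and are sub- or supersolutions in $\Omega$. Both statements are proved in Appendix A.

**Comparison.** *If $v$ is a subsolution, $w$ is a supersolution, $v\le w$ on $\partial D$, and $\limsup_{|x|\to\infty}(v-w)\le0$, then $v\le w$.*

**Perron's method.** *Let $\overline u\in C(\overline\Omega)$ be a supersolution. Suppose that for each $\xi\in\partial D$ there is a subsolution $w_\xi\in C(\overline\Omega)$ such that $w_\xi\le\overline u$ on $\partial D$, $w_\xi(\xi)=\overline u(\xi)$, and $w_\xi-\overline u\to0$ at infinity. Then there is a solution $u\in C(\overline\Omega)$ with $w_\xi\le u\le\overline u$ for all $\xi$.*

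## 3. Proof of the theorem

Let $B=\nabla f(A)>0$ and $Lv=\operatorname{tr}(BD^2v)$. In the coordinates $y=B^{-1/2}x$, the operator $L$ is the Laplacian. We write $|H|$ for the operator norm of a symmetric matrix $H$.

### Step 1. One entire subsolution

By Taylor's formula there are $\eta\in(0,1]$ and $C_0>0$ such that
$$A+H\in\Gamma\quad\text{and}\quad f(A+H)\ge1+\operatorname{tr}(BH)-C_0|H|^2\qquad\text{if }|H|\le\eta.\tag{3}$$
Let
$$g(x)=-\varepsilon\,(1+x^TB^{-1}x)^{-\frac{n-2}2}=-\varepsilon\,(1+|y|^2)^{-\frac{n-2}2}.$$
Differentiating twice gives, with $C_1=C_1(n,B)$,
$$Lg=\varepsilon n(n-2)(1+|y|^2)^{-\frac{n+2}2},\qquad|D^2g|\le\varepsilon C_1(1+|y|^2)^{-\frac n2}.$$
Fix $\varepsilon>0$ with $\varepsilon C_1\le\eta$ and $\varepsilon C_0C_1^2<n(n-2)$. Since $n\ge\frac{n+2}2$, we have $Lg>C_0|D^2g|^2$. Hence, by (3),
$$A+D^2g\in\Theta^\circ\quad\text{and}\quad|D^2g|\le1\qquad\text{on }\mathbb R^n.\tag{4}$$

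On the ellipsoid $S=\{z:z^TB^{-1}z=1\}$, the function $g$ equals a constant $-\gamma<0$, and $\nabla g(z)$ is a fixed positive multiple of $B^{-1}z$. So $E=\nabla g(S)$ is also an ellipsoid centred at the origin. Let $r=\min_{p\in E}|p|>0$.

### Step 2. Moving it into position

Extend $\psi=(\varphi-Q)|_{\partial D}$ to a compactly supported $C^2$ function on $\mathbb R^n$ with
$$|\psi|,\ |\nabla\psi|,\ |D^2\psi|\le K,$$
where $K$ depends only on $n,A,b,D$ and $\|\varphi\|_{C^2(\partial D)}$. Set
$$T=\frac{K+1}{2\delta},\qquad c_*=K+\gamma\Big(\frac{K+T}r\Big)^2.$$

Let $c>c_*$ and $\xi\in\partial D$. Define $R>0$ by
$$c-\gamma R^2=\psi(\xi).$$
Then $Rr>K+T$, so the point $\nabla\psi(\xi)+T\nu_\xi$ lies inside the ellipsoid $RE$. The ray from this point in the direction $\nu_\xi$ must meet $RE$. Thus there are $t>T$ and $z\in S$ with
$$R\,\nabla g(z)=\nabla\psi(\xi)+t\nu_\xi.$$
Define
$$g_\xi(x)=c+R^2g\Big(z+\frac{x-\xi}R\Big),\qquad w_\xi=Q+g_\xi.$$

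The Hessian of $g_\xi$ takes the same values as that of $g$. So $w_\xi$ is a subsolution on $\mathbb R^n$ by (4). Also $w_\xi=Q+c+O(|x|^{2-n})$.

By construction, $g_\xi-\psi$ vanishes at $\xi$ and has gradient $t\nu_\xi$ there. Its Hessian has norm at most $K+1$ everywhere. Taylor's formula and (1) give, for $x\in\partial D$,
$$w_\xi(x)-\varphi(x)\le t\,\nu_\xi\cdot(x-\xi)+\frac{K+1}2|x-\xi|^2\le(T-t)\,\delta\,|x-\xi|^2\le0.$$
Hence $w_\xi\le\varphi$ on $\partial D$, with equality at $\xi$.

### Step 3. Conclusion

Let $h\in C^2(\Omega)\cap C(\overline\Omega)$ solve the linear problem
$$Lh=0\ \text{ in }\Omega,\qquad h=\psi\ \text{ on }\partial D,\qquad h=c+O(|x|^{2-n}).$$
This is classical: in the coordinates $y$, the Kelvin transform of $h-c$ about a point of $B^{-1/2}D$ turns it into the Dirichlet problem for the Laplacian on a smooth bounded domain.

The function $\overline u=Q+h$ is a supersolution. Indeed, a test function touching it from below has Hessian $A+H$ with $H\le D^2h$ at the contact point. If $A+H\in\Gamma$, concavity gives
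$$f(A+H)\le1+\operatorname{tr}(BH)\le1+Lh=1.$$

Perron's method now gives a solution $u\in C(\overline\Omega)$ with $w_\xi\le u\le\overline u$ for all $\xi$. These inequalities imply (2) and $u=\varphi$ on $\partial D$. Uniqueness follows from comparison. ∎

**Remark.** The rate in (2) is exact. Since $c>K$, the function $c-h$ is positive on $\partial D$. By the maximum principle it dominates a positive multiple of $|B^{-1/2}(x-x_0)|^{2-n}$, where $x_0\in D$. Hence $Q+c-u\ge c-h\ge C^{-1}|x|^{2-n}$ for large $|x|$.

## Appendix A. Comparison and Perron's method

Nothing here is new. See [I, CIL] for Perron's method, [U] for comparison, and [TW] for mollification of $k$-convex functions.

**Mollification.** Let $v$ be a subsolution, and let $v_s$ be its convolution with a nonnegative radial mollifier of radius $s$. We claim that, where $v_s$ is defined,
$$v_s\downarrow v\ \text{ as }s\downarrow0,\qquad D^2v_s\in\Theta.\tag{5}$$

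Recall that a viscosity subsolution of Laplace's equation is subharmonic in the classical sense: on a ball, test it with a harmonic function minus $\tau|x|^2$, and let $\tau\downarrow0$. Matrices in $\Theta$ have positive trace, so $v$ is subharmonic. Hence it is locally integrable and $v_s\downarrow v$.

The closed convex set $\Theta$ has smooth boundary $\{M\in\Gamma:f(M)=1\}$. It is therefore the intersection of its tangent half-spaces
$$\{M:\operatorname{tr}(P(M-N))\ge0\},\qquad N\in\partial\Theta,\quad P=\nabla f(N)>0.$$
For each such $N$, the function $v-\frac12x^TNx$ is subharmonic in the coordinates $P^{-1/2}x$. So are its mollifications, which means that $\operatorname{tr}(P(D^2v_s-N))\ge0$. This proves (5).

**Proof of comparison.** Suppose that $Z=\{v-w\ge\mu\}$ is nonempty for some $\mu>0$. It is a compact subset of $\Omega$. Choose an open set $G$ with $Z\subset G\Subset\Omega$.

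By (5), semicontinuity and compactness, $\max_{\partial G}(v_s-w)<\mu$ for small $s$. For small $\tau>0$, the function $\phi=v_s+\tau|x|^2$ then satisfies $\phi-w<\mu$ on $\partial G$ and $\phi-w\ge\mu$ on $Z$. So $w-\phi$ has a local minimum in $G$. But $D^2\phi\in\Theta^\circ$ by (5), a contradiction. ∎

**Proof of Perron's method.** Let $\mathcal S$ be the set of subsolutions $v\in C(\overline\Omega)$ with $v\le\overline u$. It is closed under finite maxima, and it contains every $w_\xi$ by comparison. The function $u=\sup_{v\in\mathcal S}v$ is lower semicontinuous. Its upper semicontinuous envelope $u^*$ satisfies
$$w_\xi\le u\le u^*\le\overline u.\tag{6}$$

*The function $u^*$ is a subsolution.* Let $u^*-\phi$ have a local maximum at $x_0\in\Omega$. After adding $|x-x_0|^4$ to $\phi$, the maximum is strict on a small closed ball about $x_0$. Choose $x_j\to x_0$ and $v_j\in\mathcal S$ with $v_j(x_j)\to u^*(x_0)$. Let $x_j'$ maximize $v_j-\phi$ on the ball. Then
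$$(u^*-\phi)(x_j')\ge(v_j-\phi)(x_j)\to(u^*-\phi)(x_0),$$
so $x_j'\to x_0$. Thus $D^2\phi(x_j')\in\Theta$ for large $j$, and hence $D^2\phi(x_0)\in\Theta$.

*The function $u$ is a supersolution.* Otherwise some $\phi$ touches $u$ from below at a point $x_0\in\Omega$, with $D^2\phi(x_0)\in\Theta^\circ$. After subtracting $|x-x_0|^4$ from $\phi$, there is a ball $V\Subset\Omega$ about $x_0$ with $D^2\phi\in\Theta$ in $V$ and $\phi<u$ on $\partial V$.

By compactness there are $v\in\mathcal S$ and $\tau>0$ with $v>\phi+\tau$ on $\partial V$. Replace $v$ by $\max(v,\phi+\tau)$ in $V$. The result is a continuous subsolution, and it belongs to $\mathcal S$ by comparison. It exceeds $u$ at $x_0$, a contradiction.

By (6), $u^*=u$ on $\partial D$ and $u^*-u\to0$ at infinity. Comparison gives $u^*\le u$. So $u$ is continuous and is a solution. ∎

## Appendix B. The wording of the definition in [BLL]

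In [BLL], test functions $\phi\in C^2(\Omega)$ lie above or below the solution on all of $\Omega$. Upper test functions must satisfy $\sigma_k(D^2\phi)\ge1$ at the contact point. Lower test functions with $D^2\phi\in\overline\Gamma$ throughout $\Omega$ must satisfy $\sigma_k(D^2\phi)\le1$ at the contact point.

Our solution $u$ clearly has these properties. Let $v\in C(\overline\Omega)$ also have them, with $v=\varphi$ on $\partial D$ and $v-Q\to c$ at infinity. We check that $v=u$.

A local upper test function for $v$ can be made global by patching it to a smooth majorant of $v$ with a cutoff. Adding $\frac t2|x-x_0|^2$ shows that its Hessian $M$ at the contact point $x_0$ satisfies $\sigma_k(M+tI)\ge1$ for all $t\ge0$. The ray $M+tI$ lies in $\Gamma$ for large $t$ and never meets $\partial\Gamma$, so $M\in\Theta$. Thus $v$ is a subsolution in our sense, and $v\le u$ by comparison.

For the reverse inequality, it suffices to approximate $u$ uniformly on $\overline\Omega$ by functions $\phi\in C^\infty(\mathbb R^n)$ with $D^2\phi\in\Theta^\circ$. Indeed, if $u>v$ somewhere, then for a close enough approximation $v-\phi$ attains its global minimum in $\Omega$. This contradicts the condition on lower test functions.

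Given $\tau\in(0,1)$, choose by compactness a finite maximum $W$ of the functions $w_\xi$ with $W>u-\tau$ on $\partial D$. Put $\tilde u=\max(u-\tau,W)$ on $\overline\Omega$ and $\tilde u=W$ on $D$. This is a continuous subsolution on $\mathbb R^n$, and $|\tilde u-u|\le\tau$ on $\overline\Omega$.

The function $\tilde u-Q$ has a limit at infinity, so it is uniformly continuous and $\tilde u_s\to\tilde u$ uniformly. Fix $\xi$ and take
$$\phi=(1-\tau)\tilde u_s+\tau w_\xi.$$
Then $D^2\phi\in\Theta^\circ$ by (4), (5) and concavity. Since $u-w_\xi$ is bounded, taking $\tau$ and then $s$ small gives the required approximation. ∎
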